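\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\inte}{\operatorname{Int}}
\newcommand{\bm}{\partial M}
\newcommand{\ball}{B^{n}_{\kappa,\lambda}}
\newcommand{\const}{C_{\kappa,\lambda}}
\newcommand{\sk}{s_{\kappa}}

\title[Inscribed radius rigidity via foot points]{Inscribed radius rigidity of weighted manifolds with boundary via the area of foot points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C24}
\keywords{Manifold with boundary; Bakry-\'Emery Ricci curvature; inscribed radius}

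\begin{document}

\begin{abstract}
We give a short proof of Sakurai's inscribed radius rigidity theorem under a lower Bakry-\'Emery Ricci curvature bound. We cover a small ball around a point of maximal depth by geodesics normal to the boundary. Comparing volumes shows that every direction at that point leads to a nearest boundary point. The proof needs one ordinary differential inequality and the area formula, and no maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

For closed manifolds of positive Ricci curvature, the equality case of Myers' diameter bound is Cheng's theorem \cite{Ch}. It can be proved by the strong maximum principle or, following Shiohama \cite{Sh}, by comparing volumes. For manifolds with boundary, the corresponding statement concerns the inscribed radius. It is due to Kasue \cite{K}, and Sakurai \cite{Sa1} established it for weighted manifolds. The proofs of these two authors are of the first kind.

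In this paper, we give a proof of the second kind for Theorem 1.1 of \cite{Sa1}, in its full generality.

\subsection{Setting}
Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension $n\geq 2$ with non-empty smooth boundary, $d_M$ is its length metric, and $f$ is a smooth function on $M$. Neither $M$ nor $\bm$ is assumed compact. For $N\in(n,\infty)$, the \textit{Bakry-\'Emery Ricci curvature} is
\[
\ric^N_f:=\ric_g+\Hess f-\frac{df\otimes df}{N-n}.
\]
As usual, $\ric^n_f$ means $\ric_g$ if $f$ is constant and $-\infty$ otherwise. Thus a lower bound on $\ric^n_f$ includes the assumption that $f$ is constant.

At $x\in\bm$, let $u_x$ be the inward unit normal and $A_x$ the shape operator, given by $A_xe=-\nabla_eu$. The \textit{$f$-mean curvature} is
\[
H_{f,x}:=\tr A_x+df(u_x).
\]
We write $\rho:=d_M(\cdot,\bm)$, and call $D(M,\bm):=\sup_M\rho$ the \textit{inscribed radius}.

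\subsection{Inscribed radius rigidity}
Let $\sk$ and $s_{\kappa,\lambda}$ solve $\phi''+\kappa\phi=0$ with
\[
\sk(0)=0,\quad \sk'(0)=1,\qquad s_{\kappa,\lambda}(0)=1,\quad s_{\kappa,\lambda}'(0)=-\lambda.
\]
The pair $(\kappa,\lambda)$ satisfies the \textit{ball-condition} if $s_{\kappa,\lambda}$ has a positive zero. The first such zero is denoted by $\const$. We let $\ball$ be the closed ball of radius $\const$ in the simply connected $n$-dimensional space form of curvature $\kappa$, with its length metric. Its boundary has mean curvature $(n-1)\lambda$.

We prove the following:

\begin{thm}[\cite{Sa1}]\label{thm:main}
Let $(\kappa,\lambda)$ satisfy the ball-condition, and let $N\in[n,\infty)$. Assume that $\ric^N_f\geq(N-1)\kappa$ on unit vectors in $\inte M$, and that $H_{f,x}\geq(N-1)\lambda$ for every $x\in\bm$. Then
\[
D(M,\bm)\leq\const.
\]
If $\rho(p)=\const$ at some $p\in M$, then $N=n$, the function $f$ is constant, and $(M,d_M)$ is isometric to $\ball$.
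\end{thm}

The case $f=0$, $N=n$ is Kasue's theorem \cite{K}; see also M. Li \cite{L} and Ge \cite{G}. H. Li and Wei \cite{LW1}, \cite{LW2} treated the weighted case for $\kappa\leq0$. In \cite{Sa1}, the ball cases of the volume growth and eigenvalue rigidity theorems are deduced from Theorem \ref{thm:main}. We do not reprove the other results of that paper.

The idea is as follows. The normal geodesics that reach a tiny ball around $p$ start close to the set $K$ of boundary points nearest to $p$. Since they fill that ball, $K$ has at least the area of $\partial\ball$. On the other hand, $K$ is the image of a closed set of directions at $p$, under a map that scales area exactly as in $\ball$. Hence that set contains every direction.

\begin{rem}
The shortest earlier argument we know is the one in \cite{G} and \cite{Sa1}. It uses Laplacian comparisons for two distance functions, $\rho$ and $d_M(p,\cdot)$. It then applies the strong maximum principle to their sum, which requires either barriers or smoothness near minimizing segments together with a continuation argument. Finally, it analyzes equality in the comparison at $p$. The proof in \cite{L} uses a maximum principle on $\bm$ and a rigidity theorem of Ros. The non-smooth version in \cite{BKMW} uses needle decompositions and volume cone rigidity.

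Here only the comparison from $\bm$ remains, and we prove it in full. We never differentiate a distance function, and we use neither elliptic theory nor the structure of the cut locus.
\end{rem}

\begin{rem}
Apart from \cite{Sh}, our argument has the following sources. The Jacobian estimate in Lemma \ref{lem:basic} is that of Heintze and Karcher \cite{HK}; weighted versions are in \cite{B} and \cite[Lemma 3.1]{Sa1}. Rigidity along a single geodesic at the blow-up time of a Riccati equation is also known (see e.g., \cite{GW}). Covering a region by geodesics and passing to a limit of volume ratios is familiar from the Alexandrov-Bakelman-Pucci method, which Brendle \cite{Br} applies at large scales. What we have not found in the literature is the small-scale estimate for $K$ in Lemma \ref{lem:area}, and its use for Theorem \ref{thm:main}.
\end{rem}

\begin{rem}
We use the bound on $\ric^N_f$ only on the tangent vectors of shortest geodesics from $\bm$, so the whole of Theorem \ref{thm:main} holds under this weaker assumption. For the inequality, this was noted in \cite{Sa2}.
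\end{rem}

\subsection{Organization}
Section \ref{sec:prelim} lists the textbook facts we use. Section \ref{sec:comparison} contains the comparison along one geodesic. Section \ref{sec:rigidity} contains the area estimate and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The facts in this section involve no curvature assumption. See \cite{BBI} for length spaces, and \cite{BC}, \cite{S} for Jacobi fields and focal points. To differentiate maps at boundary points, we regard $M$ as a domain in a Riemannian manifold without boundary.

\subsection{Geodesics from the boundary}
By completeness, closed bounded subsets of $M$ are compact. Hence each $q\in\inte M$ has a nearest point on $\bm$, called a \textit{foot point} of $q$. Let $\gamma_x$ be the geodesic with $\gamma_x'(0)=u_x$. By the first variation formula, a unit speed shortest curve from a foot point $x$ to $q$ is $\gamma_x|_{[0,\rho(q)]}$.

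The map $\Phi(t,x):=\gamma_x(t)$ is smooth on the open set of those $(t,x)\in(0,\infty)\times\bm$ for which $\gamma_x((0,t])\subset\inte M$. Let $Z$ be the relatively closed subset on which $\rho(\Phi(t,x))=t$. Then $\Phi(Z)=\inte M$.

A unit speed geodesic from $p\in\inte M$ cannot meet $\bm$ before time $\rho(p)$. Hence $\exp_p$ is defined and smooth on the closed ball of radius $\rho(p)$ in $T_pM$, and it maps the open ball into $\inte M$.

\subsection{Jacobi fields orthogonal to the boundary}
Identify $\gamma_x'(t)^\perp$ with $T_x\bm$ by parallel transport. Let $\mathcal R(t)$ be the symmetric curvature operator along $\gamma_x$, whose trace is $\ric_g(\gamma_x'(t))$. Define the matrix $Y_x(t)$ by
\[
Y_x''+\mathcal RY_x=0,\qquad Y_x(0)=I,\qquad Y_x'(0)=-A_x.
\]
For $e\in T_x\bm$, the Jacobi field $Y_xe$ is the derivative of $\Phi$ in the direction $e$. So the Jacobian of $\Phi$ is $|\det Y_x(t)|$.

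A normal geodesic does not minimize the distance from $\bm$ past a focal point. Thus $\det Y_x>0$ on $[0,l)$ whenever $(l,x)\in Z$. On this interval $U:=Y_x'Y_x^{-1}$ is symmetric, because $Y_x^{T}Y_x'-(Y_x')^{T}Y_x$ is constant and vanishes at $0$. Moreover,
\begin{equation}\label{eq:riccati}
U'+U^2+\mathcal R=0,\qquad(\log\det Y_x)'=\tr U.
\end{equation}

\subsection{Area formula}
Let $\Psi$ be a smooth map from a $k$-dimensional Riemannian manifold to a Riemannian manifold of dimension at least $k$, with $k$-dimensional Jacobian $J\Psi$. For every Borel set $E$ in its domain,
\begin{equation}\label{eq:area formula}
\mathcal H^k(\Psi(E))\leq\int_EJ\Psi\,d\mathcal H^k
\end{equation}
(see \cite[3.2.3 and 3.2.46]{F}). Here $\mathcal H^k$ is the Hausdorff measure, which is the Riemannian measure on any smooth $k$-dimensional submanifold. We write $\vol$ for $\mathcal H^n$, $\area$ for $\mathcal H^{n-1}$, and $\omega$ for the area of the unit sphere in $\mathbb R^n$.

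\section{Basic comparison}\label{sec:comparison}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and abbreviate $C:=\const$ and $s:=s_{\kappa,\lambda}$. Since $s(C)=0$ and $s(0)=1$, we have
\begin{equation}\label{eq:s}
s(C-r)=\frac{\sk(r)}{\sk(C)}.
\end{equation}
In particular, $\sk>0$ on $(0,C]$.

\begin{lem}\label{lem:basic}
Let $(l,x)\in Z$. Then $l\leq C$, and
\begin{equation}\label{eq:jacobian}
e^{f(x)-f(\gamma_x(t))}\det Y_x(t)\leq s(t)^{N-1}\qquad\text{for }t\in[0,l].
\end{equation}
If $l=C$, then $Y_x=sI$ on $[0,C]$, and $N=n$.
\end{lem}

\begin{proof}
On $[0,l)$, put
\[
F:=f\circ\gamma_x-f(x),\qquad y:=\bigl(e^{-F}\det Y_x\bigr)^{\frac1{N-1}}>0,\qquad h:=\frac{y'}{y}.
\]
Then $(N-1)h=\tr U-F'$. Taking the trace in \eqref{eq:riccati} and completing squares, we obtain
\begin{align*}
(N-1)h'+\ric^N_f(\gamma_x')&=-|U|^2-\frac{(F')^2}{N-n}\\
&=-(N-1)h^2-|U-hI|^2-\frac{(F'+(N-n)h)^2}{N-n}.
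\end{align*}
Here $|\cdot|$ is the Hilbert-Schmidt norm. If $N=n$, then $F=0$ and both fractions are omitted. Since $y''=(h'+h^2)y$, the curvature bound gives
\begin{equation}\label{eq:ode}
y''+\kappa y\leq-\frac{|U-hI|^2}{N-1}\,y\leq0.
\end{equation}

Put $W:=y's-ys'$. On $[0,\min\{l,C\})$ we have
\[
W(0)=\lambda-\frac{H_{f,x}}{N-1}\leq0,\qquad W'=s\,(y''+\kappa y)\leq0,\qquad\Bigl(\frac ys\Bigr)'=\frac W{s^2}.
\]
As $y(0)=s(0)$, it follows that $y\leq s$ there. If $l>C$, this gives $0<y(C)\leq s(C)=0$, which is absurd. So $l\leq C$, and \eqref{eq:jacobian} holds, at $t=l$ by continuity.

Now let $l=C$. If $W(t_0)<0$ for some $t_0$, then $(y/s)'\leq W(t_0)/s^2$ on $[t_0,C)$. Since $\int_{t_0}^Cs^{-2}\,dt=\infty$, this contradicts $y>0$. Hence $W=0$ and $y=s$. By \eqref{eq:ode} we get $U=(s'/s)I$, that is, $Y_x=sI$. The equation $y=s$ now reads $e^{-F}=s^{N-n}$. As $t\to C$, the left side has a positive limit while $s\to0$. Therefore $N=n$.
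\end{proof}

\section{Inscribed radius rigidity}\label{sec:rigidity}

Since $\Phi(Z)=\inte M$, Lemma \ref{lem:basic} gives $\rho\leq C$, which is the inequality in Theorem \ref{thm:main}.

For the rest of the paper, let $p$ satisfy $\rho(p)=C$, and let $K\subset\bm$ be the set of its foot points. Applying Lemma \ref{lem:basic} at any point of $K$ shows that $N=n$. In particular, $f$ is constant.

\subsection{Area of the set of foot points}
The key step is the following:

\begin{lem}\label{lem:area}
We have $\area(K)\geq\omega\,\sk(C)^{n-1}$.
\end{lem}

\begin{proof}
For $\epsilon\in(0,C)$, put
\[
K_\epsilon:=\{x\in\bm\mid d_M(p,x)\leq C+\epsilon\}.
\]
These sets are compact and decrease to $K$ as $\epsilon\to0$. Hence $\area(K_\epsilon)\to\area(K)$.

Let $q$ lie in the ball $B_\epsilon(p)$, let $x$ be a foot point of $q$, and put $t:=\rho(q)$. Then $C-\epsilon\leq t\leq C$ and $d_M(p,x)\leq\epsilon+t\leq C+\epsilon$. Thus
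\[
B_\epsilon(p)\subset\Phi\bigl(Z\cap([C-\epsilon,C]\times K_\epsilon)\bigr).
\]
Since $N=n$ and $f$ is constant, \eqref{eq:jacobian} says that the Jacobian of $\Phi$ at $(t,x)\in Z$ is at most $s(t)^{n-1}$. By \eqref{eq:area formula} and \eqref{eq:s},
\[
\vol B_\epsilon(p)\leq\area(K_\epsilon)\int_{C-\epsilon}^Cs(t)^{n-1}\,dt=\frac{\area(K_\epsilon)}{\sk(C)^{n-1}}\int_0^\epsilon\sk(r)^{n-1}\,dr.
\]
As $\epsilon\to0$, the left side is asymptotic to $\omega\epsilon^n/n$, and the last integral to $\epsilon^n/n$. Dividing by $\epsilon^n/n$ and taking the limit proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to construct the isometry. Let $U_pM$ be the unit sphere of $T_pM$, with its round metric $ds^2_{n-1}$. Put
\[
\Psi(r,v):=\exp_p(rv),\qquad\Sigma:=\{v\in U_pM\mid\Psi(C,v)\in\bm\}.
\]
Then $\Sigma$ is closed, and $K=\Psi(\{C\}\times\Sigma)$.

Take $v\in\Sigma$, and put $x:=\Psi(C,v)$. The geodesic $\Psi(\cdot,v)$ is a shortest curve from $p$ to $\bm$, so $\Psi(r,v)=\gamma_x(C-r)$. Let $w\perp v$, and let $E$ be the parallel field along this geodesic with $E(0)=w$. By Lemma \ref{lem:basic}, $Y_x=sI$. So by \eqref{eq:s}, the field $\sk(r)E(r)$ is a Jacobi field. It vanishes at $r=0$ with derivative $w$, and is therefore the derivative of $\Psi$ in the direction $w$. Consequently,
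\begin{equation}\label{eq:metric}
\Psi^*g=dr^2+\sk(r)^2\,ds^2_{n-1}\qquad\text{at every point of }(0,C]\times\Sigma.
\end{equation}

In particular, $\Psi(C,\cdot)$ has Jacobian $\sk(C)^{n-1}$ on $\Sigma$. Lemma \ref{lem:area} and \eqref{eq:area formula} yield
\[
\omega\,\sk(C)^{n-1}\leq\area(K)\leq\area(\Sigma)\,\sk(C)^{n-1}.
\]
Thus the open set $U_pM\setminus\Sigma$ has measure zero, and so $\Sigma=U_pM$.

Use normal coordinates to identify $\ball$ with the closed ball of radius $C$ in $T_pM$. By \eqref{eq:metric} and continuity at the origin, $\exp_p:\ball\to M$ pulls $g$ back to the metric of $\ball$. It maps interior to interior and boundary to boundary, so it is a local diffeomorphism of manifolds with boundary. Since $\ball$ is compact and $M$ is connected, it is a covering map. Finally, $\rho(\exp_p(rv))=C-r$ for all $v\in\Sigma=U_pM$, so the origin is the only preimage of $p$. Hence $\exp_p$ is a diffeomorphism that preserves the Riemannian metrics, and therefore the length metrics. \qed

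\begin{thebibliography}{99}

\bibitem{B} V. Bayle, \textit{Propri\'et\'es de concavit\'e du profil isop\'erim\'etrique et applications}, PhD thesis, Universit\'e Joseph Fourier, Grenoble, 2003.

\bibitem{BC} R. L. Bishop and R. J. Crittenden, \textit{Geometry of Manifolds}, Academic Press, 1964.

\bibitem{Br} S. Brendle, \textit{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023), 2192--2218.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \textit{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem{BKMW} A. Burtscher, C. Ketterer, R. J. McCann and E. Woolgar, \textit{Inscribed radius bounds for lower Ricci bounded metric measure spaces with mean convex boundary}, SIGMA 16 (2020), Paper 131.

\bibitem{Ch} S.-Y. Cheng, \textit{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{F} H. Federer, \textit{Geometric Measure Theory}, Springer, 1969.

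\bibitem{G} J. Ge, \textit{Comparison theorems for manifold with mean convex boundary}, arXiv:1306.5079.

\bibitem{GW} L. Guijarro and F. Wilhelm, \textit{Focal radius, rigidity, and lower curvature bounds}, arXiv:1603.04050.

\bibitem{HK} E. Heintze and H. Karcher, \textit{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{K} A. Kasue, \textit{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem{LW1} H. Li and Y. Wei, \textit{$f$-minimal surface and manifold with positive $m$-Bakry-\'Emery Ricci curvature}, J. Geom. Anal. 25 (2015), 421--435.

\bibitem{LW2} H. Li and Y. Wei, \textit{Rigidity theorems for diameter estimates of compact manifold with boundary}, Int. Math. Res. Not. 2015, no. 11, 3651--3668.

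\bibitem{L} M. Li, \textit{A sharp comparison theorem for compact manifolds with mean convex boundary}, J. Geom. Anal. 24 (2014), 1490--1496.

\bibitem{S} T. Sakai, \textit{Riemannian Geometry}, Transl. Math. Monogr. 149, Amer. Math. Soc., 1996.

\bibitem{Sa1} Y. Sakurai, \textit{Rigidity of manifolds with boundary under a lower Bakry-\'Emery Ricci curvature bound}, Tohoku Math. J. (2) 71 (2019), 69--109; arXiv:1506.03223.

\bibitem{Sa2} Y. Sakurai, \textit{Concentration of $1$-Lipschitz functions on manifolds with boundary with Dirichlet boundary condition}, arXiv:1712.04212.

\bibitem{Sh} K. Shiohama, \textit{A sphere theorem for manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 275 (1983), 811--819.

\end{thebibliography}

\end{document}
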